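\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title{Diffusive stability of oscillations, one period at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallay and Scheel proved that small localized perturbations of a
spectrally stable, spatially homogeneous oscillation of a
reaction-diffusion system in $\R^n$ decay like $t^{-n/2}$, and that they
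approach a Gaussian modulation of the phase. We give a short proof of both
results, which is the same in every dimension. The phase is obtained from
the perturbation by an explicit formula involving $(1-\Delta)^{-1}$, and is
held fixed during each period. The nonlinear error made in one period is
then summable, and stability follows by induction. No invariant foliation,
maximal regularity, or evolution equation for the phase is needed.
\end{abstract}

\section{Introduction and main results}\label{s:intro}

A medium made of identical oscillators, coupled by diffusion, can oscillate
in unison. A local disturbance advances or delays some of the oscillators,
and only diffusion can bring them back into step \cite{Ku}. In an unbounded
medium this relaxation is slow, so that linear stability does not obviously
survive the nonlinear terms. Gallay and Scheel \cite{GS} showed that it does
for the systems
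\begin{equation}\label{e:rd}
  u_t = D\Delta u + f(u), \qquad u(t,x)\in\R^N,\quad x\in\R^n,\quad t\ge0,
\end{equation}
where $D$ is a symmetric positive definite matrix and
$f\in C^\infty(\R^N,\R^N)$. Our purpose is to give an elementary proof of
their results, under their assumptions, which we now recall.

\begin{Hypothesis}[Oscillation]\label{h:1}
The equation $u_t=f(u)$ has a nonconstant solution $u_*$ of minimal period
$T>0$.
\end{Hypothesis}

Let $\cF(t,s)$ be the evolution operator of the linearized equation
$v_t=\cL(t)v$, where $\cL(t)=D\Delta+f'(u_*(t))$. Its Fourier symbol
$F_k(t,s)$ is the evolution matrix of
\begin{equation}\label{e:symbol}
  v_t=-k^2Dv+f'(u_*(t))v, \qquad k^2=k\cdot k .
\end{equation}
We write $\cM=\cF(T,0)$ and $M_k=F_k(T,0)$. The eigenvalues of $M_k$ are
the Floquet multipliers.

\begin{Hypothesis}[Spectral stability]\label{h:2}
(i) For $k\in\R^n$, all eigenvalues of $M_k$ lie in the open unit disk,
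except for the eigenvalue $1$ of $M_0$, which is algebraically simple.

\noindent
(ii) The continuation of this eigenvalue to small $k$ is
$\rme^{T\lambda_1(k)}$, with $\lambda_1(k)=-d_0k^2+\rmO(k^4)$ and $d_0>0$.
\end{Hypothesis}

By (i), the bounded solutions of the adjoint equation
$-U_t=f'(u_*(t))^TU$ are the multiples of one $T$-periodic solution $U_*$,
which we normalize by $(U_*(t),u_*'(t))\equiv1$. First-order perturbation
of the simple multiplier gives
$d_0=T^{-1}\int_0^T(U_*(t),Du_*'(t))\rmd t$.

We denote by $\|\cdot\|_p$ the norm of $L^p(\R^n)$, and we equip
$X=L^1\cap L^\infty$ with the norm
$\|\cdot\|_X=\|\cdot\|_1+\|\cdot\|_\infty$. By a solution of \eqref{e:rd}
we mean a mild solution that is bounded on bounded time intervals.

\begin{Theorem}[Gallay and Scheel]\label{t:1}
Let $n\ge1$, and assume Hypotheses \ref{h:1} and \ref{h:2}. There exist
$C,\delta>0$ with the following property. If $t_0\in\R$ and
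$\|v_0\|_X\le\delta$, then \eqref{e:rd} has a unique global solution with
$u(0)=u_*(t_0)+v_0$. It is smooth for $t>0$, and $v(t)=u(t)-u_*(t_0+t)$
satisfies
\begin{equation}\label{e:decay}
  \|v(t)\|_1+(1+t)^{n/2}\|v(t)\|_\infty\le C\|v_0\|_X, \qquad t\ge0 .
\end{equation}
\end{Theorem}

The second result identifies the limiting profile in terms of the Gaussian
$G(x)=(4\pi d_0)^{-n/2}\rme^{-|x|^2/(4d_0)}$.

\begin{Theorem}[Gallay and Scheel]\label{t:2}
In Theorem \ref{t:1}, write $v(t,x)=u_*'(t_0+t)\alpha(t,x)+\beta(t,x)$ with
$\alpha=(U_*(t_0+t),v)$. Then, as $t\to+\infty$,
\[
  \|\beta(t)\|_1+(1+t)^{n/2}\|\beta(t)\|_\infty\to0, \qquad
  \bigl\|t^{n/2}\alpha(t,\sqrt t\,\cdot)-\alpha_*G\bigr\|_X\to0,
\]
where the constant $\alpha_*$ satisfies
$\alpha_*=\int_{\R^n}(U_*(t_0),v_0(x))\rmd x+\rmO(\|v_0\|_X^2)$.
\end{Theorem}

The difficulty lies in dimensions one and two, where diffusion is too weak
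to control a general quadratic term \cite{Fu}. One has to exploit the fact
that a constant phase shift of $u_*$ is again a solution. In \cite{GS} this
is done by straightening the strong stable fibers of the periodic orbit.
The resulting system is quasilinear, and it is solved using blockwise
estimates on the linear evolution and maximal regularity. Scheel and Wu
\cite{SW} carried that method over to Turing patterns. A second method,
developed for wave trains, modulates the underlying solution by a phase
depending on space and time \cite{DSSS}. A particularly economical version
is due to Johnson and Zumbrun \cite{JZ}; see \cite{dR} for bounded
perturbations and \cite{RW} for planar fronts. In \cite{JZ,dR,RW} the linear
evolution is split into a principal part and a remainder, and the phase
solves an evolution equation coupled to the perturbation. In \cite{JZ,dR} a
further argument is needed to recover lost derivatives.

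We work instead with the period map of the semilinear equation
\eqref{e:rd}. After an explicit change of variables it takes the form
\begin{equation}\label{e:scheme}
  z_{m+1}=\cM z_m+r_{m+1}, \qquad
  \|r_{m+1}\|_X\le C\|z_m\|_\infty\|Bz_m\|_X ,
\end{equation}
where $B$ is a fixed bounded operator on $X$. Along the linear evolution,
$\|z_m\|_\infty$ decays like $m^{-n/2}$ and $\|Bz_m\|_X$ like $m^{-1}$.
The product is summable for every $n\ge1$, and this is enough to conclude.
Two choices lead to \eqref{e:scheme}. The phase is frozen during each
period, so that its time derivative never appears. It is also defined
through $(1-\Delta)^{-1}$, so that its Laplacian is a component of $Bz$,
and no derivatives have to be propagated.

We have not found this combination in the literature, but several
ingredients are borrowed. That the phase should enter only through its
derivatives, and that the transverse part gains a factor $t^{-1}$, are the
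guiding ideas of \cite{GS}. Adding the linearized phase back to the
modulated perturbation, as in \eqref{e:zeta} below, is a device used in
\cite{JZ}. Writing a curve of fixed points as a graph over its tangent is
standard, see for instance \cite{PSZ}. Our smoothing of the phase plays a
role similar to Schneider's mode filters \cite{Sc}, and iteration over time
intervals also underlies the renormalization method \cite{BK}. Gaussian
bounds by contour shifting are classical \cite[Chapter 9]{Fr}, and are used
in a related setting in \cite{RW}. No result from these papers is assumed
below.

Section \ref{s:red} derives \eqref{e:scheme}, and Section \ref{s:lin}
contains the linear estimates. Theorems \ref{t:1} and \ref{t:2} are proved
in Sections \ref{s:nl} and \ref{s:asym}. Section \ref{s:ex} gives an
example and discusses less localized data.

\section{Reduction to a discrete system}\label{s:red}

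Replacing $u_*$ by $u_*(t_0+\cdot)$, we assume that $t_0=0$. The constants
in Theorem \ref{t:1} will depend only on bounds for $u_*$, $U_*$, $f$ and
their derivatives along or near the orbit, and on the constants in
\eqref{e:complex} and \eqref{e:floquet} below. These bounds are invariant
under time translation, so $C$ and $\delta$ are independent of $t_0$.
In Sections \ref{s:red}--\ref{s:asym}, $p$ stands for $1$ or $\infty$.

We first record the standard local theory, see for instance \cite{He}.
Diagonalizing $D$ shows that $\rme^{tD\Delta}$ is uniformly bounded on
$L^p$. By Gronwall's lemma, so is $\cF(t,s)$ for $0\le t-s\le T$. The
perturbation $v=u-u_*$ solves $v_t=\cL(t)v+\rmO(|v|^2)$. Picard iteration
in Duhamel's formula therefore gives $\mu_0>0$ such that, if $v(0)\in X$
and $\|v(0)\|_\infty\le\mu_0$, there is a unique solution on $[0,T]$. It
is smooth for $t>0$, and for $0\le t\le T$
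\begin{equation}\label{e:local}
  \|v(t)\|_p\le C\|v(0)\|_p, \qquad
  \|v(t)-\cF(t,0)v(0)\|_p\le C\|v(0)\|_\infty\|v(0)\|_p .
\end{equation}
We denote by $S:v(0)\mapsto v(T)$ the period map.

Let $\ell v=(U_*(0),v)$ and $Pv=(\ell v)\,u_*'(0)$, so that $P$ is the
spectral projection of $M_0$ for the eigenvalue $1$. The function
$s\mapsto\ell(u_*(s)-u_*(0))$ vanishes at $0$ with derivative $1$. Let
$\sigma$ be its local inverse, and for small $a\in\R$ define $h$ by
\begin{equation}\label{e:h}
  u_*(t+\sigma(a))=u_*(t)+a\,u_*'(t)+h(t,a).
\end{equation}
Then $h$ is smooth and $T$-periodic in $t$, and
\begin{equation}\label{e:hprop}
  |h|\le Ca^2,\qquad |h_a|\le C|a|,\qquad |h_{aa}|\le C,\qquad
  \ell h(0,a)=0 .
\end{equation}

The operator $J=(1-\Delta)^{-1}=\int_0^\infty\rme^{-s}\rme^{s\Delta}\rmd s$
has norm at most $1$ on $L^p$. Decreasing $\mu_0$ if necessary, we
associate with each $v\in X$ such that $\|v\|_\infty\le\mu_0$ the functions
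\begin{equation}\label{e:coord}
  a=J\ell v, \qquad z=Z(v):=v-h(0,a), \qquad w=z-a\,u_*'(0).
\end{equation}
Thus $u_*(0)+v=u_*(\sigma(a))+w$. In other words, $\sigma(a)$ is a local
phase, and $w$ is the deviation from the orbit at that phase. Since
$\ell z=\ell v$ by \eqref{e:hprop}, we have $a=J\ell z$ and
$(1-\Delta)a=\ell z=a+\ell w$. This gives the two identities on which the
proof rests:
\begin{equation}\label{e:key}
  w=Bz \quad\hbox{with}\quad B=I-PJ, \qquad\hbox{and}\qquad
  \Delta a=-\ell w .
\end{equation}
Moreover $\|a\|_p\le C\|v\|_p$. Hence, for $\mu_0$ small,
\begin{equation}\label{e:equiv}
  \|z-v\|_p\le C\|v\|_\infty\|v\|_p\le\tfrac12\|v\|_p .
\end{equation}

\begin{Lemma}\label{l:h}
With the notation \eqref{e:coord}, we have $\|\Delta a\|_X\le C\|w\|_X$ and,
for all $t$,
\[
  \|\Delta[h(t,a)]\|_X\le C\|v\|_\infty\|w\|_X .
\]
\end{Lemma}

\begin{proof}
The first bound follows from \eqref{e:key}. Since $\ell v\in L^2$, we have
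$a\in H^2$, and integration by parts gives
$\|\nabla a\|_2^2\le\|a\|_\infty\|\Delta a\|_1$. The identity
$a=\rme^{s\Delta}a-\int_0^s\rme^{r\Delta}\Delta a\rmd r$ gives
\[
  \|\nabla a\|_\infty\le Cs^{-1/2}\|a\|_\infty+Cs^{1/2}\|\Delta a\|_\infty
  \qquad\hbox{for all } s>0,
\]
hence $\|\nabla a\|_\infty^2\le C\|a\|_\infty\|\Delta a\|_\infty$.
Altogether,
\begin{equation}\label{e:interp}
  \bigl\||\nabla a|^2\bigr\|_X\le C\|a\|_\infty\|\Delta a\|_X .
\end{equation}
By the chain rule, $h(t,a)\in H^2$ and
$\Delta[h(t,a)]=h_a\Delta a+h_{aa}|\nabla a|^2$. We conclude by
\eqref{e:hprop} and \eqref{e:interp}.
\end{proof}

Fix $\mu_1\in(0,\mu_0]$ so small that $\|v\|_\infty\le\mu_1$ implies
$\|S(v)\|_\infty\le\mu_0$.

\begin{Proposition}[One period]\label{p:period}
If $v\in X$, $\|v\|_\infty\le\mu_1$ and $z=Z(v)$, then
\[
  \|Z(S(v))-\cM z\|_X\le C\|v\|_\infty\|Bz\|_X .
\]
\end{Proposition}

\begin{proof}
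Let $a,w$ be as in \eqref{e:coord}, and set $\mu=\|v\|_\infty$,
$v^+=S(v)$, $a^+=J\ell v^+$. Let $u$ be the solution on $[0,T]$ with
$u(0)=u_*(0)+v$. We compare it with
\[
  \Gamma(t,x)=u_*\bigl(t+\sigma(a(x))\bigr),
\]
which is $T$-periodic and solves $\Gamma_t=f(\Gamma)$, because $a$ does not
depend on time. By \eqref{e:h}, the difference $y=u-\Gamma$ is bounded in
$X$ and satisfies
\begin{equation}\label{e:y}
  y_t=\cL(t)y+Du_*'(t)\Delta a+g, \qquad y(0)=w,
\end{equation}
where
\[
  g=D\Delta[h(t,a)]+f(u)-f(\Gamma)-f'(u_*)y .
\]
Here $y$ is continuous and the forcing is bounded with values in $L^2$, so
Duhamel's formula applies. Both $u$ and $\Gamma$ stay within $C\mu$ of
$u_*(t)$. Lemma \ref{l:h} and the mean value theorem therefore give
$\|g(t)\|_X\le C\mu(\|w\|_X+\|y(t)\|_X)$. Since also
$\|\Delta a\|_X\le C\|w\|_X$, Gronwall's lemma yields
\begin{equation}\label{e:yg}
  \|y(t)\|_X\le C\|w\|_X, \qquad \|g(t)\|_X\le C\mu\|w\|_X, \qquad
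  0\le t\le T .
\end{equation}

Differentiating $u_*'=f(u_*)$, we find
$(\partial_t-\cL(t))(a\,u_*')=-Du_*'\Delta a$. The function
$\zeta=y+a\,u_*'(t)=u-u_*-h(t,a)$ thus satisfies
\begin{equation}\label{e:zeta}
  \zeta_t=\cL(t)\zeta+g, \qquad \zeta(0)=z, \qquad \zeta(T)=v^+-h(0,a).
\end{equation}
By \eqref{e:yg}, it follows that $\|\zeta(T)-\cM z\|_X\le C\mu\|w\|_X$.

It remains to update the phase. We have
$Z(v^+)-\zeta(T)=h(0,a)-h(0,a^+)$, with $|a|+|a^+|\le C\mu$. Moreover
$v^+-v=y(T)-y(0)$, because $\Gamma$ is periodic. By \eqref{e:hprop} and
\eqref{e:yg},
\[
  \|Z(v^+)-\zeta(T)\|_X\le C\mu\|a^+-a\|_X\le C\mu\|v^+-v\|_X
  \le C\mu\|w\|_X .
\]
Since $w=Bz$, the proposition follows.
\end{proof}

\section{Linear evolution estimates}\label{s:lin}

By \eqref{e:symbol}, $F_k(t,s)$ is an entire function of $k\in\C^n$. We
need only one bound on it. For real $k$, the argument follows the
distinction between small, intermediate and large wavenumbers made in
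\cite{GS}.

\begin{Lemma}[Symbol bound]\label{l:symbol}
There exist $C,b,c>0$ such that
\begin{equation}\label{e:complex}
  |F_{k+\rmi\eta}(t,s)|\le C\rme^{(b|\eta|^2-c|k|^2)(t-s)}, \qquad
  k,\eta\in\R^n,\quad t\ge s .
\end{equation}
\end{Lemma}

\begin{proof}
Suppose first that $\eta=0$. Let $d>0$ be the least eigenvalue of $D$, and
let $\Lambda=\sup_t|f'(u_*(t))|$. Taking the scalar product of
\eqref{e:symbol} with $v$, we obtain
$|F_k(t,s)|\le\rme^{(\Lambda-d|k|^2)(t-s)}$. This settles the case
$|k|^2\ge2\Lambda/d$. On the remaining compact set of wavenumbers, the
incomplete periods at the two ends of $[s,t]$ contribute bounded factors,
so it suffices to estimate $M_k^m$. By Hypothesis \ref{h:2}, there are
$k_0>0$ and $\rho\in(0,1)$ such that
\begin{equation}\label{e:powers}
  M_k^m=\rme^{mT\lambda_1(k)}P_k+\rmO(\rho^m) \quad\hbox{if } |k|\le k_0,
\end{equation}
and $M_k^m=\rmO(\rho^m)$ if $k_0^2\le|k|^2\le2\Lambda/d$. Here $P_k$ is the
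spectral projection for the critical multiplier, which is continuous in $k$
with $P_0=P$, and $\mathop{\mathrm{Re}}\lambda_1(k)\le-d_0|k|^2/2$. The
remainders are uniform in $k$, by compactness and Cauchy's formula on the
circle of radius $\rho$. As $k$ is bounded, $\rho^m\le\rme^{-c_1|k|^2mT}$
for small $c_1>0$. Decreasing $c_1$, we conclude that
$|F_k(t,s)|\le C_1\rme^{-c_1|k|^2(t-s)}$ for all real $k$.

In general, let $\kappa=(k+\rmi\eta)^2-k^2=2\rmi k\cdot\eta-|\eta|^2$. Then
\[
  F_{k+\rmi\eta}(t,s)=F_k(t,s)-\kappa\int_s^tF_k(t,r)DF_{k+\rmi\eta}(r,s)\rmd r,
\]
and Gronwall's lemma gives
$|F_{k+\rmi\eta}(t,s)|\le C_1\rme^{(C_1|D||\kappa|-c_1|k|^2)(t-s)}$.
Finally, $C_1|D||\kappa|\le\frac12c_1|k|^2+b|\eta|^2$ if $b$ is large
enough.
\end{proof}

Let $K(t,s;x)$ denote the convolution kernel of $\cF(t,s)$.

\begin{Lemma}[Gaussian bound]\label{l:gauss}
For $\tau=t-s>0$ and $j=0,1$,
\[
  |\Delta^jK(t,s;x)|\le C\tau^{-j-n/2}\rme^{-|x|^2/(8b\tau)} .
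\]
\end{Lemma}

\begin{proof}
By \eqref{e:complex}, we may move the contour in the Fourier inversion
formula from $\R^n$ to $\R^n+\rmi\eta$. This gives
\begin{align*}
  |\Delta^jK(t,s;x)|
  &\le C\rme^{-\eta\cdot x+b|\eta|^2\tau}
     \int_{\R^n}(|k|^2+|\eta|^2)^j\rme^{-c|k|^2\tau}\rmd k\\
  &\le C\tau^{-j-n/2}(1+|\eta|^2\tau)^j\rme^{-\eta\cdot x+b|\eta|^2\tau}.
\end{align*}
Now take $\eta=x/(2b\tau)$.
\end{proof}

\begin{Proposition}[Decay estimates]\label{p:lin}
For $g\in X$, $t\ge s$ and $m\in\N$,
\begin{gather}
  \|\cF(t,s)g\|_p\le C\|g\|_p, \qquad
  \|\cF(t,s)g\|_\infty\le C(1+t-s)^{-n/2}\|g\|_X, \label{e:lin1}\\
  \|B\cM^mg\|_X\le C(1+m)^{-1}\|g\|_X . \label{e:lin2}
\end{gather}
\end{Proposition}

\begin{proof}
Lemma \ref{l:gauss} and Young's inequality give \eqref{e:lin1}. They also
show that $V(t)=\cF(t,0)g$ satisfies
$\|\Delta V(t)\|_X\le Ct^{-1}\|g\|_X$. Since $B$ is bounded on $X$, we may
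assume in \eqref{e:lin2} that $m\ge1$. Let $t=mT$, so that $\cM^mg=V(t)$.
As
\[
  B=(I-P)-PJ\Delta,
\]
only $(I-P)V(t)$ remains to be estimated. By Hypothesis \ref{h:2}(i) at
$k=0$, there is $\nu>0$ such that
\begin{equation}\label{e:floquet}
  \bigl|\bigl(I-u_*'(t')U_*(t')^T\bigr)F_0(t',s)\bigr|\le C\rme^{-\nu(t'-s)}
  \qquad\hbox{for all } t'\ge s .
\end{equation}
At $t'=t$, the first factor is $I-P$. We regard the equation for $V$ as an
ordinary differential equation with forcing $D\Delta V$, so that
\[
  V(t)=F_0(t,t/2)V(t/2)+\int_{t/2}^tF_0(t,s)D\Delta V(s)\rmd s .
\]
Applying $I-P$, we obtain
$\|(I-P)V(t)\|_X\le C(\rme^{-\nu t/2}+t^{-1})\|g\|_X$.
\end{proof}

\section{Nonlinear stability in all dimensions}\label{s:nl}

We shall use the elementary inequality
\begin{equation}\label{e:conv}
  \sum_{j=0}^m(1+m-j)^{-\gamma}(1+j)^{-1-n/2}\le C(1+m)^{-\gamma},
  \qquad 0\le\gamma\le1+\tfrac n2 .
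\end{equation}
To check it, note that $(1+j)^{-1-n/2}$ is summable, which takes care of
the terms $j\le m/2$. For $j>m/2$ we have $1+j\ge1+m-j$, so the summand is
at most $C(1+m)^{-\gamma}(1+m-j)^{-1-n/2}$, and we can sum again.

\begin{proof}[Proof of Theorem \ref{t:1}]
Let $\epsilon=\|v_0\|_X\le\delta\le\mu_1$. As long as they are defined, set
\[
  v_m=S^m(v_0), \qquad z_m=Z(v_m), \qquad r_0=z_0, \qquad
  r_{m+1}=z_{m+1}-\cM z_m ,
\]
so that
\begin{equation}\label{e:duh}
  z_m=\sum_{j=0}^m\cM^{m-j}r_j .
\end{equation}
We prove by induction that, for every $j\ge0$, $v_j$ is defined and
\begin{equation}\label{e:ind}
  \|v_j\|_\infty\le\mu_1, \qquad \|r_j\|_X\le2\epsilon(1+j)^{-1-n/2}.
\end{equation}
For $j=0$ this follows from \eqref{e:equiv}. Assume \eqref{e:ind} for
$j\le m$. We apply Proposition \ref{p:lin} to \eqref{e:duh}, and use
\eqref{e:conv} with $\gamma=0$, $n/2$ and $1$. Since
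$\|v_m\|_p\le2\|z_m\|_p$ by \eqref{e:equiv}, we find
\begin{equation}\label{e:bounds}
  \|v_m\|_1\le C\epsilon, \qquad
  \|v_m\|_\infty\le\frac{C\epsilon}{(1+m)^{n/2}}, \qquad
  \|Bz_m\|_X\le\frac{C\epsilon}{1+m}.
\end{equation}
By \eqref{e:local} and Proposition \ref{p:period}, $v_{m+1}$ is defined and
\begin{equation}\label{e:r}
  \|v_{m+1}\|_\infty\le C_*\epsilon, \qquad
  \|r_{m+1}\|_X\le C_*\epsilon^2(2+m)^{-1-n/2},
\end{equation}
where $C_*$ is independent of $m$ and $\delta$. If
$C_*\delta\le\min(\mu_1,2)$, this is \eqref{e:ind} for $j=m+1$.

Hence \eqref{e:bounds} and \eqref{e:r} hold for all $m$. The local theory
on each interval $[mT,(m+1)T]$ now gives global existence, uniqueness and
smoothness, and \eqref{e:decay} follows from \eqref{e:local} and
\eqref{e:bounds}.
\end{proof}

\section{Asymptotic behavior}\label{s:asym}

Formula \eqref{e:duh} presents the solution as a superposition of linear
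solutions with summable data, so Theorem \ref{t:2} reduces to a linear
statement. For $t>0$, let
\[
  G_t(x)=t^{-n/2}G(x/\sqrt t), \qquad
  \|g\|_{(t)}=\|g\|_1+t^{n/2}\|g\|_\infty=\|t^{n/2}g(\sqrt t\,\cdot)\|_X .
\]

\begin{Lemma}\label{l:asym}
For fixed $j\in\N$ and $g\in L^1$,
\[
  \Bigl\|\cF(t,jT)g-u_*'(t)\,G_t\int_{\R^n}\ell g\rmd x\Bigr\|_{(t)}\to0
  \qquad\hbox{as } t\to+\infty .
\]
\end{Lemma}

\begin{proof}
Write $t-jT=mT+\tau$ with $0\le\tau<T$. The Fourier transform of the
function
\[
  E_t(x)=t^{n/2}K(t,jT;\sqrt t\,x)-G(x)\,u_*'(t)\ell
\]
is
\[
  F_{k/\sqrt t}(\tau,0)M_{k/\sqrt t}^m-\rme^{-d_0k^2}F_0(\tau,0)P .
\]
By \eqref{e:powers} it tends to zero for each $k$, and by
\eqref{e:complex} it is dominated by a fixed Gaussian for large $t$. Thus
$E_t\to0$ uniformly. By Lemma \ref{l:gauss}, $E_t$ itself is dominated by a
fixed Gaussian, so $\|E_t\|_X\to0$. Young's inequality now gives
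\[
  \|\cF(t,jT)g-u_*'(t)\,G_t*\ell g\|_{(t)}\le\|E_t\|_X\|g\|_1\to0 .
\]
Finally, by dominated convergence,
\[
  \Bigl\|G_t*\ell g-G_t\int_{\R^n}\ell g\rmd x\Bigr\|_{(t)}
  \le\int_{\R^n}\|G(\cdot-x/\sqrt t)-G\|_X\,|\ell g(x)|\rmd x\to0 .
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Set
\[
  \alpha_*=\sum_{j=0}^\infty\int_{\R^n}\ell r_j\rmd x .
\]
Since $\ell r_0=\ell v_0$, estimate \eqref{e:r} shows that
$\alpha_*=\int\ell v_0\rmd x+\rmO(\epsilon^2)$, as required.

Let $mT\le t<(m+1)T$ with $m\ge1$. By \eqref{e:duh}, \eqref{e:local},
\eqref{e:equiv} and \eqref{e:bounds},
\[
  \Bigl\|v(t)-\sum_{j=0}^m\cF(t,jT)r_j\Bigr\|_{(t)}
  =\|v(t)-\cF(t,mT)z_m\|_{(t)}
  \le C\|v_m\|_\infty\|v_m\|_{(t)}\le Ct^{-n/2}.
\]
By \eqref{e:lin1} and \eqref{e:ind}, the terms of the sum satisfy
\[
  \|\cF(t,jT)r_j\|_{(t)}
  \le C\Bigl(\frac{1+m}{1+m-j}\Bigr)^{n/2}(1+j)^{-1-n/2}.
\]
Those with $j>m/2$ contribute at most
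$C(1+m)^{-1}\sum_{i=0}^m(1+i)^{-n/2}$, which tends to zero. Those with
$j\le m/2$ are bounded by the summable sequence $C(1+j)^{-1-n/2}$, so
Lemma \ref{l:asym} can be applied term by term. We conclude that
\[
  R(t):=v(t)-\alpha_*u_*'(t)G_t \qquad\hbox{satisfies}\qquad
  \|R(t)\|_{(t)}\to0 .
\]
Since $\alpha-\alpha_*G_t=(U_*,R)$ and $\beta=R-(U_*,R)u_*'$, both limits
in the theorem follow.
\end{proof}

\section{An example and perspectives}\label{s:ex}

\subsection{The change of variables in a simple case}

Identify $\R^2$ with $\C$, and consider
$u_t=\Delta u+\rmi u+(1-|u|^2)u$ with $u_*(t)=\rme^{\rmi t}$. The Floquet
exponents are $-k^2$ and $-2-k^2$, so both hypotheses hold. Here
$\ell v=\mathop{\mathrm{Im}}v$ and $\sigma=\arcsin$, and \eqref{e:coord}
becomes
\[
  a=(1-\Delta)^{-1}\mathop{\mathrm{Im}}v, \qquad z=v+1-\sqrt{1-a^2}.
\]
On constant states, this flattens an arc of the unit circle onto its
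tangent line. The general construction does the same. It uses only the
periodic orbit and the covector $U_*(0)$, and no information about the
nonlinear dynamics transverse to the orbit.

\subsection{Less localized perturbations}

The induction needs only that the product of the two linear decay rates be
summable. It therefore applies also with $X$ replaced by
$L^q\cap L^\infty$, where $1<q<\infty$, and gives
\[
  \|v(t)\|_\infty\le C_q(1+t)^{-n/(2q)}\|v_0\|_{L^q\cap L^\infty}
\]
for small data. Three changes are needed. The spaces $L^1$ and $L^2$ are
replaced by $L^q$, and $H^2$ by $W^{2,q}$. The exponent $n/2$ becomes
$n/(2q)$ in \eqref{e:lin1} and in Section \ref{s:nl}. Finally, the
integration by parts in Lemma \ref{l:h} is replaced by the
Gagliardo--Nirenberg inequality \cite{Ni} and the Calder\'on--Zygmund
estimate, which give
\[
  \|\nabla a\|_{2q}^2\le C\|a\|_\infty\|\nabla^2a\|_q
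  \le C\|a\|_\infty\|\Delta a\|_q .
\]

For merely bounded perturbations the product of the rates is $m^{-1}$, and
our argument does not close. For wave trains and planar fronts, this
borderline case is treated in \cite{dR,RW} with the Cole--Hopf transform.
It would be interesting to know whether that transform can be built into
the change of variables \eqref{e:coord}.

\end{document}
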